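\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diver}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A short derivation of the Aronsson equation]{A Short Derivation of the Aronsson Equation in Carnot-Carath\'eodory Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pinamonti, Verzellesi and Wang: in a Carnot-Carath\'eodory space with continuous distance, absolute minimizers of the supremal functional with quasiconvex Hamiltonian $f(x,s,p)$ are viscosity solutions to the Aronsson equation. The argument only adds explicit polynomials of degree at most two to the test function, and no auxiliary differential equation has to be solved. As a by-product, the Hamiltonian and the vector fields may be $C^1$ instead of $C^2$.
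\end{abstract}

\maketitle

\section{Introduction}

The calculus of variations in $L^\infty$ goes back to Aronsson (\cite{aronsson1,aronsson2}), who found that the infinity Laplace equation governs optimal Lipschitz extensions. Jensen (\cite{jensen}) made this link rigorous for non-smooth extensions by means of viscosity solutions. For general Hamiltonians $f(x,u,Du)$, the corresponding equation, now named after Aronsson, was derived in the viscosity sense by Barron, Jensen and Wang (\cite{bjw}). Crandall (\cite{crandall}) then gave a shorter proof, valid for $C^2$ Hamiltonians which are quasiconvex in the gradient variable, and Crandall, Wang and Yu (\cite{cwy}) treated suitable classes of $C^1$ Hamiltonians.

The same question can be asked when $Du$ is replaced by the horizontal gradient $Xu$ along a family of vector fields $X=(X_1,\ldots,X_m)$ on a domain $U\subseteq\R^n$. Bieske and Capogna (\cite{bc}) answered it for Lipschitz extensions in Carnot groups. For H\"ormander vector fields and Hamiltonians $f(x,p)$, Wang (\cite{wang}) dealt with the homogeneous $C^2$ case, and Wang and Yu (\cite{wy}) with the $C^1$ case. Finally, Pinamonti, Verzellesi and Wang (\cite{pvw}) removed the H\"ormander condition and considered the full functional
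\begin{equation}\label{functional}
F(u,V):=\|f(x,u(x),Xu(x))\|_{L^\infty(V)}.
\end{equation}
They proved that its absolute minimizers are viscosity solutions to
\begin{equation}\label{aronsson}
A_f[u]:=-\big\langle X\big(f(x,u,Xu)\big),\,D_pf(x,u,Xu)\big\rangle=0 .
\end{equation}

The aim of this note is to give a simpler proof of their theorem. We work under the following assumptions.
\begin{itemize}
\item[$(X1)$] The Carnot-Carath\'eodory distance $d_X$ is finite on $U$ and continuous in the Euclidean topology.
\item[$(X2')$] $X_1,\ldots,X_m\in C^1(U,\R^n)$.
\item[$(f1')$] $f\in C^1(U\times\R\times\R^m,[0,\infty))$.
\item[$(f2)$] For each $(x,s)\in U\times\R$, the function $f(x,s,\cdot)$ is quasiconvex, i.e.\ its sublevel sets are convex.
\end{itemize}
The main theorem of \cite{pvw} is the case in which $C^1$ is replaced by $C^2$ in $(X2')$ and $(f1')$.

Suppose that $\phi$ touches an absolute minimizer $u$ from above at the origin and that $A_f[\phi](0)>0$. We reach a contradiction in three steps.
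\begin{itemize}
\item[\textbf{Step 1.}] Adding to $\phi$ a positive definite quadratic form, we obtain a function $\psi$ such that $f(x,\psi,X\psi)$ has a critical point at the origin. Call $f_0$ its value there.
\item[\textbf{Step 2.}] Lowering $\psi$ by a constant of order $t^2$, we obtain a competitor on a set $V_t\subseteq B_t(0)$. Minimality gives $f(x,u,Xu)\le f_0+o(t)$ a.e.\ in $V_t$.
\item[\textbf{Step 3.}] Tilting $\psi$ by a linear function with slope of order $t$, we touch $u$ from above at a point of $V_t$ where the Hamiltonian exceeds $f_0$ by an amount of order $t$. By quasiconvexity, this is incompatible with Step 2.
\end{itemize}

Several ingredients come from earlier work. The comparison on the set where $u$ lies above a lowered test function is used in \cite{bjw,crandall,wang,pvw}, and Step 1 is the second-order part of the construction in \cite{crandall}. Proposition \ref{viscosity}, which we prove in full, is of a known type (cf.\ \cite{wang} and \cite[Section 3]{cgpv}). The argument closest to ours is that of \cite{wang}, where an exact solution $\Phi$ of a Hamilton-Jacobi equation is turned into the strict supersolution $(1+t)\Phi$ by the homogeneity of $f$.

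What we add is the linear tilt, together with the choice of scales. The gain in Step 3 has order $t$, so every error $o(t)$ is affordable. Hence the Hamilton-Jacobi equation only needs to hold to first order at one point, and the method of characteristics, with its need for $C^2$ data, disappears. Moreover, the variable $s$ is only perturbed by $O(t^2)$, so the change of unknown which in \cite{crandall,pvw} makes $f$ monotone in $s$ is unnecessary. We also dispense with the horizontal subgradient, the chain rule along horizontal curves and the system of ODEs of \cite{pvw}.

Section 2 contains the definitions and the only auxiliary result that we need to prove. Section 3 is devoted to the theorem.

\section{Preliminaries}

\subsection{Notation}
Throughout, $U\subseteq\R^n$ is open and connected. We write $B_r(x)$ for the open Euclidean ball, $B_r:=B_r(0)$, and $V\Subset U$ when $V$ is open with compact closure in $U$. Vectors and gradients are columns. The variables of $f$ are called $(x,s,p)$.

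\subsection{Carnot-Carath\'eodory spaces}
Let $X$ satisfy $(X2')$, and let $C(x)$ be the $m\times n$ matrix with rows $X_1(x),\ldots,X_m(x)$. The horizontal gradient $Xu=(X_1u,\ldots,X_mu)$ of $u\in L^1_{loc}(U)$ is the distribution given by
\begin{equation}\label{weak}
\langle X_ju,\zeta\rangle:=-\int_U u\,\diver(\zeta X_j)\,dx,\qquad \zeta\in C_c^\infty(U).
\end{equation}
Thus $Xu=C\,Du$ if $u$ is of class $C^1$. For an open set $V\subseteq U$, the space $W^{1,\infty}_X(V)$ consists of the functions $u\in L^\infty(V)$ with $Xu\in L^\infty(V,\R^m)$.

The distance $d_X(x,y)$ is the infimum of the times $T$ for which $x$ and $y$ are joined by an absolutely continuous curve $\gamma:[0,T]\to U$ with $\dot\gamma=C(\gamma)^T\alpha$ a.e., where $\alpha$ is measurable and $|\alpha|\leq1$. It is a classical fact (\cite{fssc,gn}) that, for locally Lipschitz vector fields satisfying $(X1)$, every $u\in W^{1,\infty}_X(U)$ coincides a.e.\ with a function which is locally Lipschitz with respect to $d_X$, and hence continuous. As in \cite{pvw}, $u$ always denotes this continuous representative. We make no other use of $(X1)$.

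\subsection{Almost everywhere and viscosity subsolutions}
Quasiconvexity enters only through the next statement. Its proof follows the mollification argument of \cite{wang}, which rests on the commutator estimate of Friedrichs (\cite{friedrichs}).

\begin{prop}\label{viscosity}
Assume $(X2')$, and let $f$ be continuous and satisfy $(f2)$. Let $V\subseteq U$ be open, $K\in\R$, and let $u\in C(V)\cap W_X^{1,\infty}(V)$ satisfy $f(x,u,Xu)\le K$ a.e.\ in $V$. If $\varphi\in C^1(V)$ and $u-\varphi$ has a local maximum at $y\in V$, then
\[
f(y,u(y),X\varphi(y))\le K.
\]
\end{prop}

\begin{proof}
Adding $|x-y|^2$ to $\varphi$, we may suppose that $y$ is the only maximum point of $u-\varphi$ in a closed ball $\overline B\subseteq V$ centered at $y$. Let $\varrho_\delta=\delta^{-n}\varrho(\cdot/\delta)$ be a standard non-negative mollifier supported in $B_\delta$, and write $w_\delta:=w*\varrho_\delta$. For $x\in\overline B$, $1\le j\le m$ and small $\delta$, consider the vector field
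\[
Z(z):=\varrho_\delta(x-z)\big(X_j(z)-X_j(x)\big).
\]
It is supported in $B_\delta(x)$, so $\int\diver Z=0$. Since $X_j$ is $C^1$, we also have $|\diver Z|\le c\,\delta^{-n}$ with $c$ independent of $x$ and $\delta$. By \eqref{weak},
\[
X_j(u_\delta)(x)-(X_ju)_\delta(x)=\int u(z)\diver Z(z)\,dz=\int\big(u(z)-u(x)\big)\diver Z(z)\,dz .
\]
As $u$ is continuous, it follows that $X(u_\delta)-(Xu)_\delta\to0$ uniformly on $\overline B$.

Let $y_\delta$ maximize $u_\delta-\varphi$ on $\overline B$. Since $u_\delta\to u$ uniformly on $\overline B$, we have $y_\delta\to y$. For small $\delta$ the point $y_\delta$ is therefore interior, and $X(u_\delta)(y_\delta)=X\varphi(y_\delta)$. Consequently
\begin{equation}\label{limit}
(Xu)_\delta(y_\delta)\longrightarrow X\varphi(y)\qquad\text{as }\delta\to0^+.
\end{equation}

Fix $\eta>0$. The set $S:=\{p\in\R^m:f(y,u(y),p)\le K+\eta\}$ is closed and convex. Because $u$ and $f$ are continuous and $Xu$ is essentially bounded, $Xu(x)\in S$ for a.e.\ $x$ near $y$. Hence the averages $(Xu)_\delta(y_\delta)$ lie in $S$ for small $\delta$, and \eqref{limit} gives $X\varphi(y)\in S$. Now let $\eta\to0^+$.
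\end{proof}

\subsection{Supremal functionals, absolute minimizers and Aronsson equation}
A function $u\in W_X^{1,\infty}(U)$ is an \emph{absolute minimizer} of the functional \eqref{functional} if $F(u,V)\le F(v,V)$ whenever $V\Subset U$ and $v\in W^{1,\infty}_X(V)$ agrees with $u$ on $\partial V$. All the competitors $v$ used below belong to $C^2(U)$.

Under $(X2')$ and $(f1')$, the function $x\mapsto f(x,\phi(x),X\phi(x))$ is $C^1$ for each $\phi\in C^2(U)$, so \eqref{aronsson} defines $A_f[\phi]$ pointwise. We call $u\in C(U)$ a \emph{viscosity subsolution} to \eqref{aronsson} if $A_f[\phi](x_0)\le0$ whenever $\phi\in C^2(U)$, $\phi(x_0)=u(x_0)$ and $u\le\phi$ near $x_0$. Reversing both inequalities defines \emph{viscosity supersolutions}, and a \emph{viscosity solution} has both properties (cf.\ \cite{cil}).

If $\tilde f(x,s,p):=f(x,-s,-p)$, then
\begin{equation}\label{reflection}
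A_{\tilde f}[-\phi]=-A_f[\phi].
\end{equation}
So $u$ is a supersolution for $f$ exactly when $-u$ is a subsolution for $\tilde f$. This is the sense in which we read the definition of supersolutions through $-u$ given in \cite{pvw}.

\section{The Main Theorem}

\begin{thm}\label{main}
Under $(X1)$, $(X2')$, $(f1')$ and $(f2)$, every absolute minimizer of $F$ is a viscosity solution to the Aronsson equation \eqref{aronsson}.
\end{thm}

\begin{proof}
Let $u$ be an absolute minimizer. The Hamiltonian $\tilde f$ satisfies the same assumptions as $f$, and $-u$ is an absolute minimizer of the associated functional. By \eqref{reflection}, it is thus enough to prove that $u$ is a subsolution. Suppose it is not. After a translation, there are $\phi\in C^2(U)$ and a ball $B_R\Subset U$ such that
\[
u(0)=\phi(0),\qquad u\le\phi\ \text{ on }\overline{B_R},\qquad A_f[\phi](0)>0.
\]

\medskip\noindent\textbf{Step 1.}
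Consider the $C^1$ function
\[
g(x,s,\xi):=f\big(x,\phi(x)+s,X\phi(x)+C(x)\xi\big),\qquad (x,s,\xi)\in U\times\R\times\R^n,
\]
and set
\[
f_0:=g(0,0,0),\qquad a:=D_xg(0,0,0),\qquad b:=D_\xi g(0,0,0)=C(0)^TD_pf(0,\phi(0),X\phi(0)).
\]
Then $A_f[\phi](0)=-\langle C(0)a,D_pf(0,\phi(0),X\phi(0))\rangle=-\langle a,b\rangle$. Hence $\langle a,b\rangle<0$, and in particular $b\neq0$. The symmetric matrix\footnote{This is the BFGS update of the identity, familiar from numerical optimization (cf.\ \cite[Chapter 6]{nw}).}
\[
M:=I_n-\frac{bb^T}{|b|^2}+\frac{aa^T}{|\langle a,b\rangle|}
\]
satisfies $Mb=-a$. It is also positive definite. Indeed, $I_n-bb^T/|b|^2$ is positive semidefinite with kernel $\R b$, while the last term is positive semidefinite and positive on $b$. Choose $\mu>0$ with $M\geq2\mu I_n$, and put $\psi(x):=\phi(x)+\frac12\langle Mx,x\rangle$. Then
\begin{equation}\label{gap}
\psi(0)=u(0),\qquad \psi(x)-u(x)\ge\mu|x|^2\quad\text{for }x\in\overline{B_R}.
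\end{equation}

Now let $0<t<R$ and
\begin{equation}\label{range}
|x|\le t,\qquad |s|\le\mu t^2,\qquad|\xi|\le\mu t .
\end{equation}
Since $s+\frac12\langle Mx,x\rangle=O(t^2)$, the first-order Taylor expansion of $g$ at the origin gives
\begin{align*}
f\big(x,\psi(x)+s,X\psi(x)+C(x)\xi\big)&=g\big(x,\,s+\tfrac12\langle Mx,x\rangle,\,Mx+\xi\big)\\
&=f_0+\langle a,x\rangle+\langle b,Mx+\xi\rangle+o(t)
\end{align*}
as $t\to0^+$, uniformly in the range \eqref{range}. The terms linear in $x$ cancel, because $Mb=-a$. So there is a function $\omega(t)=o(t)$ such that
\begin{equation}\label{expansion}
\big|f\big(x,\psi(x)+s,X\psi(x)+C(x)\xi\big)-f_0-\langle b,\xi\rangle\big|\le\omega(t)
\end{equation}
whenever \eqref{range} holds.

\medskip\noindent\textbf{Step 2.}
For $0<t<R$, define
\[
V_t:=\{x\in B_R\,:\,\psi(x)-u(x)<\mu t^2\}.
\]
This set is open, and $0\in V_t\subseteq B_t$ by \eqref{gap}. In particular $\overline{V_t}\subseteq B_R$, so $u=\psi-\mu t^2$ on $\partial V_t$. Using the minimality of $u$, and then \eqref{expansion} with $s=-\mu t^2$ and $\xi=0$, we get
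\begin{equation}\label{upper}
f(x,u(x),Xu(x))\le F(\psi-\mu t^2,V_t)\le f_0+\omega(t)\qquad\text{for a.e. }x\in V_t.
\end{equation}

\medskip\noindent\textbf{Step 3.}
Let
\[
\xi:=\frac{\mu t}{2}\,\frac{b}{|b|},\qquad\varphi(x):=\psi(x)+\langle\xi,x\rangle,
\]
and let $y$ be a maximum point of $u-\varphi$ on $\overline{B_R}$. Then $u(y)-\varphi(y)\ge u(0)-\varphi(0)=0$, which together with \eqref{gap} yields
\[
\mu|y|^2\le\psi(y)-u(y)\le-\langle\xi,y\rangle\le\frac{\mu t}{2}\,|y|.
\]
It follows that $|y|\le t/2$ and $0\le\psi(y)-u(y)\le\mu t^2/4$. Therefore $y\in V_t$, and Proposition \ref{viscosity}, applied to \eqref{upper}, gives
\[
f(y,u(y),X\varphi(y))\le f_0+\omega(t).
\]
On the other hand, $X\varphi(y)=X\psi(y)+C(y)\xi$, and the triple $(y,u(y)-\psi(y),\xi)$ satisfies \eqref{range}. By \eqref{expansion},
\[
f(y,u(y),X\varphi(y))\ge f_0+\frac{\mu|b|}{2}\,t-\omega(t).
\]
Thus $\mu|b|\,t\le4\omega(t)$ for every $t\in(0,R)$. This is impossible, since $\mu|b|>0$ and $\omega(t)=o(t)$.
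\end{proof}

\end{document}
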